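\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[linktoc=page]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NLS}{\mathrm{NLS}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
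\allowdisplaybreaks

\begin{document}

\title[1D Bose gases with attractive 3-body interactions: a short proof]{A short proof of condensation and collapse for one-dimensional Bose gases with attractive three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ trapped bosons on the line with a two-body interaction of range $N^{-\alpha}$ and an attractive three-body interaction of range $N^{-\beta}$. Nguyen and Ricaud showed that the ground states are described by the cubic-quintic nonlinear Schr\"odinger functional, and that they collapse onto the quintic soliton when the attraction approaches its critical strength. We prove their critical and non-critical theorems by one elementary argument: we condition on the positions of about half of the particles, then exchange these particles at random with the others. No quantum de~Finetti theorem, spectral cut-off, second moment estimate, or bootstrap is needed. The argument works under weaker hypotheses, and it also gives the convergence of the ground states at the critical strength.
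\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bose--Einstein condensates have been produced in atomic gases since 1995~\cite{And-95}, and they are seen to collapse when the attraction between the atoms is too strong~\cite{Don-01}. On the line, an attractive three-body contact interaction scales like the kinetic energy. There is therefore a critical coupling, near which these two energies almost cancel.

Nguyen and Ricaud~\cite{NguRic-24} derived the nonlinear Schr\"odinger (NLS) description of such a gas from the many-body problem, both at fixed couplings and during the collapse. Their main results, \cite[Theorems~1.5 and~1.6]{NguRic-24}, treat by different methods
\begin{itemize}[leftmargin=1.5em]
\item the \emph{critical} regimes, in which the two-body repulsion stabilizes the gas;
\item the \emph{non-critical} regimes, in which a remaining fraction of the kinetic energy does.
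\end{itemize}
The purpose of this paper is to give one short and self-contained proof of both theorems.

\medskip
\textbf{Notation.}
We write $\norm{\cdot}_p$ for the $L^p$ norm, and $\ell_N\sim N^{-\eta}$ when $N^\eta\ell_N$ stays between two positive constants. Constants $C$ depend neither on $N$ nor on the state. Integrable functions are identified with measures, and for kernels $U$ on $\R$ and $W$ on $\R^2$ we set
\begin{align*}
U[f,g]&:=\iint U(x-y)f(\di x)g(\di y),\\
W[f,g,h]&:=\iiint W(x-y,x-z)f(\di x)g(\di y)h(\di z).
\end{align*}
Omitting the first integration gives a function of $x$, denoted by $W[\cdot,g,h]$. Finally, $U_r:=r^{-1}U(\cdot/r)$ and $W_R:=R^{-2}W(\cdot/R)$, and $U_0$ is the Dirac mass.

\subsection{Model}
Let $s,\alpha,\beta,b>0$ and $a\in\R$. On $\mathfrak H^N:=L^2_{\rm sym}(\R^N)$, the Hamiltonian is
\begin{multline*}
H^N_{a,b}:=\sum_{i}\bigl(-\partial_i^2+|x_i|^s\bigr)+\frac{a}{N-1}\sum_{i<j}U_{N^{-\alpha}}(x_i-x_j)\\
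-\frac{b}{(N-1)(N-2)}\sum_{i<j<k}W_{N^{-\beta}}(x_i-x_j,x_i-x_k),
\end{multline*}
understood as a quadratic form, and $E^{{\rm Q},N}_{a,b}$ is its ground state energy divided by $N$. Throughout, $U$ is an even probability density on $\R$, and $W$ is a bounded probability density on $\R^2$ such that $W(x-y,x-z)$ is symmetric in $(x,y,z)$. For the collapse we also assume, as in~\cite{NguRic-24}, that
\begin{equation}\label{eq:moment}
\iint(|x|+|y|)\,W(x,y)\di x\di y<\infty.
\end{equation}

The limiting functional is
\[
\cE^{\NLS}_{a,b}(u):=\int_\R\Bigl(|u'|^2+|x|^s|u|^2+\frac a2|u|^4-\frac b6|u|^6\Bigr)\di x.
\]
Its infimum under the constraint $\norm u_2=1$ is $E^{\NLS}_{a,b}$, and $\cM^{\NLS}$ is its set of minimizers. The critical coupling $\bb:=3\pi^2/2$ comes from the sharp Gagliardo--Nirenberg inequality~\cite{Nagy-41,DolEstLapLos-14}
\begin{equation}\label{eq:GN}
c\int_\R|f|^6\le\norm{f'}_2^2\,\norm f_2^4\quad\text{for } f\in H^1(\R),\qquad c:=\frac{\bb}{6}.
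\end{equation}
The nonnegative normalized optimizers of~\eqref{eq:GN} are exactly the functions $\sqrt t\,Q_0(t\cdot-y)$ with $t>0$ and $y\in\R$, where
\[
Q_0(x):=(\cosh\pi x)^{-1/2},\qquad\norm{Q_0'}_2^2=\frac{\pi^2}{8},\qquad\norm{Q_0}_4^4=\frac2\pi .
\]

\subsection{NLS theory}
Let $\cQ_s:=s\int|x|^sQ_0^2$. A \emph{collapse regime} with parameter $\zeta\ge0$ consists of sequences $a_N\in\R$, $b_N\in(0,\bb]$, and $0<\ell_N\to0$ such that
\begin{equation}\label{eq:collapse}
\frac{a_N}{\ell_N^{s+1}}\to\pi\Bigl(1-\frac\zeta6\Bigr)\cQ_s
\qquad\text{and}\qquad
\frac{\bb-b_N}{\ell_N^{s+2}}\to\zeta\cQ_s.
\end{equation}
This includes the setting of~\cite[Theorem~1.2]{NguRic-24}. There, $\ell_N$ is defined by making one of these two limits an equality, and the hypothesis on $a_N(\bb-b_N)^{-(s+1)/(s+2)}$ is the other limit. We put
\[
e_\zeta:=\Bigl(\frac{s+1}{s}-\frac{\zeta}{12}\Bigr)\cQ_s .
\]
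The following facts are due to~\cite{NguRic-24}. We reprove them in Section~\ref{sec:NLS}.

\begin{theorem}[\textbf{Existence and collapse in the NLS theory}]\label{thm:NLS}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $b<\bb$, or if $b=\bb$ and $a>0$, then $E^{\NLS}_{a,b}$ is finite and attained.
\item In a collapse regime, $E^{\NLS}_{a_N,b_N}=(e_\zeta+o(1))\ell_N^s$, and nonnegative ground states $u_N$ satisfy $\ell_N^{1/2}u_N(\ell_N\cdot)\to Q_0$ in $L^2(\R)$.
\end{enumerate}
\end{theorem}

\subsection{Hartree theory}\label{sec:intro_Hartree}
For independent particles with density $\rho$, the interaction energies take the Hartree form $U_r[\rho,\rho]$ and $W_R[\rho,\rho,\rho]$, and the latter is at most $\int\rho^3$ by H\"older's inequality. Our main estimate compares an arbitrary state with this situation, for an explicit random density $\rho$.

Let $N\ge5$ and let $\Phi\in\mathfrak H^N\cap H^1(\R^N)$ be normalized. We regard $x_1,\dots,x_N$ as random variables with joint density $|\Phi|^2$, and write $\E$ for the expectation. Let $M:=\lfloor(N-1)/4\rfloor\ge N/8$ and let $Y$ be the list of the last $2M$ positions. Define, almost surely,
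\begin{equation}\label{eq:conditional}
\psi:=\frac{\Phi(\cdot,Y)}{\norm{\Phi(\cdot,Y)}_2}\in\mathfrak H^{N-2M},\qquad u(x):=\norm{\psi(x,\cdot)}_2,\qquad\rho:=u^2.
\end{equation}
Thus $\rho$ is the conditional density, given $Y$, of any particle outside $Y$. The Cauchy--Schwarz inequality gives $|u'(x)|\le\norm{\partial_1\psi(x,\cdot)}_2$, which is the Hoffmann-Ostenhof inequality~\cite{Hof-77}. Together with~\eqref{eq:GN}, it shows that
\begin{equation}\label{eq:TS}
T:=\norm{\partial_1\Phi}_2^2=\E\norm{\partial_1\psi}_2^2\ge\E\norm{u'}_2^2
\qquad\text{and}\qquad
S:=T-c\,\E\int\rho^3\ge0.
\end{equation}

\begin{theorem}[\textbf{Comparison with the Hartree energies}]\label{thm:Hartree}\leavevmode\\
For all $r>0$, $R\in[N^{-1},1]$, and $\theta,\kappa\in(0,1)$, we have
\begin{gather}
\bigl|\E\,U_r(x_1-x_2)-\E\,U_r[\rho,\rho]\bigr|\le C\sqrt{S/N},\label{eq:two_body}\\
\E\,W_R(x_1-x_2,x_1-x_3)\le\E\int\rho^3+\theta S+C_\kappa\theta^{-1}\cR,\label{eq:three_body}
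\end{gather}
where $C$ is universal, $C_\kappa$ depends only on $\kappa$ and $W$, and
\begin{equation}\label{eq:remainder}
\cR:=N^{\kappa-1}(1+T)+\frac{\sqrt T}{NR}.
\end{equation}
If~\eqref{eq:moment} holds, the second term of $\cR$ can be omitted.
\end{theorem}

The errors grow at most linearly in $T$, which is why no second moment of the kinetic energy is needed. The term $\theta S$ can be absorbed even when $b=\bb$, because $S$ is what remains of the kinetic energy after the critical attraction has been subtracted.

\subsection{Many-body theory}
Let $\gamma^{(k)}_\Psi:=\tr_{k+1\to N}\proj{\Psi}$ be the reduced density matrices of $\Psi\in\mathfrak H^N$. In both theorems, $\Psi_N$ is any normalized ground state of the Hamiltonian under consideration.

\subsubsection{Critical three-body interactions}
We begin with the regimes in which the two-body term has to be repulsive.

\begin{theorem}[\textbf{Many-body ground states: critical regimes}]\label{thm:critical}\leavevmode\\
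Let $0<\beta<\min\{\alpha,1/2\}$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Fix $a>0$ and $b=\bb$. Then
\begin{equation}\label{eq:energy_fixed}
\lim_{N\to\infty}E^{{\rm Q},N}_{a,b}=E^{\NLS}_{a,b}>-\infty.
\end{equation}
There are a subsequence and a Borel probability measure $\mu$ on $\cM^{\NLS}$ for which
\begin{equation}\label{eq:states_fixed}
\tr\Bigl|\gamma^{(k)}_{\Psi_N}-\int\proj{\phi^{\otimes k}}\di\mu(\phi)\Bigr|\to0\quad\text{for all }k\ge1.
\end{equation}
If the NLS ground state $u_0$ is unique up to a phase, then the whole sequence $\gamma^{(k)}_{\Psi_N}$ converges in trace norm to $\proj{u_0^{\otimes k}}$.
\item Assume~\eqref{eq:moment}. Consider a collapse regime with $\zeta=0$ and $\ell_N\sim N^{-\eta}$, where $0<\eta<\min\{\beta/(s+3),(1-2\beta)/s\}$. Then
\begin{equation}\label{eq:energy_collapse}
E^{{\rm Q},N}_{a_N,b_N}=E^{\NLS}_{a_N,b_N}+o(\ell_N^s)=(e_\zeta+o(1))\ell_N^s,
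\end{equation}
and $\Phi_N:=\ell_N^{N/2}\Psi_N(\ell_N\cdot)$ satisfies
\begin{equation}\label{eq:states_collapse}
\tr\Bigl|\gamma^{(k)}_{\Phi_N}-\proj{Q_0^{\otimes k}}\Bigr|\to0\quad\text{for all }k\ge1.
\end{equation}
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~1.5]{NguRic-24}, whose hypotheses include $\beta<s/(9s+6)<1/9$ and $\eta<\beta/(s+3)$, so that $2\beta+s\eta<1/3$. At $b=\bb$, the convergence of the states is stated in~\cite{NguRic-24} only under a uniqueness assumption, which~\eqref{eq:states_fixed} does not require.

\subsubsection{Non-critical three-body interactions}
Here the two-body term may have either sign.

\begin{theorem}[\textbf{Many-body ground states: non-critical regimes}]\label{thm:noncritical}\leavevmode\\
Let $\alpha>0$ and $0<\beta<1$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For fixed $a\in\R$ and $0<b<\bb$, all the conclusions of Theorem~\ref{thm:critical}(i) hold.
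\item Assume~\eqref{eq:moment}. Consider a collapse regime with $\zeta>0$ and $\ell_N\sim N^{-\eta}$, where $0<\eta<\min\{\alpha,\beta/(s+3)\}$. Then~\eqref{eq:energy_collapse} and~\eqref{eq:states_collapse} hold.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~1.6]{NguRic-24}. Note that~\eqref{eq:energy_collapse} reads $E^{{\rm Q},N}_{a_N,b_N}=E^{\NLS}_{a_N,b_N}(1+o(1))$ whenever $\zeta\ne12(s+1)/s$, as is assumed there. The further assumptions made there, namely $\alpha<1$, $U\in L^2$, $xU\in L^1$, $\nabla_1W\in L^q$, $\eta<1/(10s)$, and $\eta<1/(10(s+2))$, are not needed. We do not treat $\beta\ge1$.

The proofs in~\cite{NguRic-24} adapt the method developed for two-body attraction in the plane by Lewin, Nam, and Rougerie~\cite{LewNamRou-16,LewNamRou-17,NamRou-20}. They use two quantitative quantum de~Finetti theorems, applied after a spectral cut-off. The non-critical case also uses plane wave estimates, a second moment bound drawn from the Schr\"odinger equation, and a bootstrap. For the planar two-body problem, Junge and Visconti~\cite{JunVis-24} have since reached every $\beta>0$, by combining a de~Finetti theorem with a decomposition according to the occupation of energy shells. The recent papers~\cite{Nguyen-26,TriVis-26} concern repulsive three-body forces. We know of no proof of the results of~\cite{NguRic-24} other than the original one. Apart from~\eqref{eq:GN} and its cases of equality, ours uses only textbook tools, chiefly the inequalities of Sobolev, Doob, and Khintchine.

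Several of its ideas are borrowed. Treating one group of particles as classical goes back to L\'evy-Leblond~\cite{Levy-69} and Lieb and Yau~\cite{LieYau-87}. The closest argument is that of Lewin~\cite[Section~3]{Lewin-15}, who combines this device with the Hoffmann-Ostenhof inequality for two-body potentials. His error is of order $\norm{\widehat U_r}_1/N$ and comes from splitting the potential into positive definite parts. Conditioning on some of the particles also underlies the de~Finetti theorem of Brand\~ao and Harrow~\cite{BraHar-17}, and Kiessling~\cite{Kiessling-12} studied the Hartree limit through the classical law $|\Phi|^2$. The random exchange in Lemma~\ref{lem:swap} is the symmetrization method of empirical process theory~\cite{VapChe-71}. Lemma~\ref{lem:stability} is a stability estimate for Keller's eigenvalue bound~\cite{Keller-61}, a subject treated in depth in~\cite{CarFraLie-14}, and we prove it by the median argument familiar from Cheeger's inequality. What we add is the identity~\eqref{eq:identity}, in which each error term is a product of two small factors, and the use of these two lemmas to bound the factors.

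\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:NLS} contains the one-body analysis. Theorem~\ref{thm:Hartree} is proved in Section~\ref{sec:Hartree}. Theorems~\ref{thm:critical} and~\ref{thm:noncritical} are deduced together in Section~\ref{sec:many_body}.

\section{Compactness and collapse of the NLS ground states}\label{sec:NLS}

We first put all the regimes in a common form. Let
\[
\cS:=\{u\in H^1(\R):u\ge0,\ \norm u_2=1\},\qquad D(u):=\norm{u'}_2^2-c\int u^6\ge0.
\]
For $A\in\R$, $B\ge0$, $\Lambda\in(0,\infty]$, and $r\ge0$, define on $\cS$
\[
\cF^{\,r}_{A,B,\Lambda}(u):=B\norm{u'}_2^2+\Lambda D(u)+\frac A2U_r[u^2,u^2]+\int|x|^su^2,
\]
with $\infty\cdot0=0$. At fixed couplings we set $a_N=a$, $b_N=b$, $\ell_N=1$, and $\eta=0$. In all cases, let
\begin{equation}\label{eq:parameters}
A_N:=\frac{a_N}{\ell_N^{s+1}},\qquad B_N:=\frac{1-b_N/\bb}{\ell_N^{s+2}},\qquad\Lambda_N:=\frac{b_N/\bb}{\ell_N^{s+2}},
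\end{equation}
so that
\begin{equation}\label{eq:NLS_scaling}
\ell_N^{-s}\,\cE^{\NLS}_{a_N,b_N}\bigl(\ell_N^{-1/2}u(\cdot/\ell_N)\bigr)=\cF^{\,0}_{A_N,B_N,\Lambda_N}(u).
\end{equation}
The parameters~\eqref{eq:parameters} have a limit $(A,B,\Lambda)$, with $\Lambda=\infty$ in the collapse regimes. We have $B>0$ in the non-critical regimes, and $B=0<A$ in the critical ones. We write $\cF:=\cF^{\,0}_{A,B,\Lambda}$ and $e:=\inf_{\cS}\cF$, and we call $\cM\subset\cS$ the set of minimizers.

Every $u\in\cS$ satisfies
\begin{equation}\label{eq:elementary}
\norm u_\infty^2\le\tfrac12\norm{(u^2)'}_1\le\norm{u'}_2 .
\end{equation}
Hence $U_r[u^2,u^2]\le\norm{u'}_2$ and $\norm{u^2-u^2(\cdot-h)}_1\le2\min\{1,|h|\norm{u'}_2\}$. Averaging over the translations gives
\begin{align}
\Bigl|U_r[u^2,u^2]-\int u^4\Bigr|&\le2\norm{u'}_2\int U(x)\min\{1,r|x|\norm{u'}_2\}\di x,\label{eq:U_delta}\\
\Bigl|W_R[u^2,u^2,u^2]-\int u^6\Bigr|&\le4\norm{u'}_2^2\iint W(x,y)\min\{1,R(|x|+|y|)\norm{u'}_2\}\di x\di y.\label{eq:W_delta}
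\end{align}

\begin{lemma}[\textbf{Compactness}]\label{lem:compactness}\leavevmode\\
Let $\cF_N:=\cF^{\,r_N}_{A_N',B_N',\Lambda_N'}$, where $(A_N',B_N',\Lambda_N',r_N)\to(A,B,\Lambda,0)$. Then $\cF_N\ge-C$ for large $N$. Let $u_N\in\cS$ satisfy $\cF_N(u_N)\le C$ and, if $B=0$, also $r_N\norm{u_N'}_2\to0$. Then, along a subsequence, $u_N$ converges in $L^2\cap L^\infty$ to some $\phi\in\cS$, and $\cF(\phi)\le\liminf\cF_N(u_N)$.
\end{lemma}

\begin{proof}
If $B>0$, then for large $N$
\[
\cF_N(u)\ge\frac B2\norm{u'}_2^2-C\norm{u'}_2+\int|x|^su^2 .
\]
This bounds $\cF_N$ from below, and bounds $\norm{u_N'}_2$ and $\int|x|^su_N^2$ from above.

If $B=0<A$, all the terms of $\cF_N$ are nonnegative for large $N$. Thus $D(u_N)$, $U_{r_N}[u_N^2,u_N^2]$, and $\int|x|^su_N^2$ are bounded. By~\eqref{eq:elementary}, $\norm{u'}_2^2\le D(u)+c\norm{u'}_2\int u^4$, whence
\[
\norm{u'}_2\le\sqrt{D(u)}+c\int u^4 .
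\]
By~\eqref{eq:U_delta} and dominated convergence, this gives $\norm{u_N'}_2\le C+o(1)\norm{u_N'}_2$. So $\norm{u_N'}_2$ is bounded here too.

In both cases a subsequence converges weakly in $H^1$ and, because of the trap, strongly in $L^2$. It then converges in $L^\infty$, since $\norm f_\infty^2\le\norm f_2\norm{f'}_2$. The sextic term converges, and so does the two-body term by~\eqref{eq:U_delta}. The nonnegative quantities $\norm{u'}_2^2$, $D(u)$, and $\int|x|^su^2$ are lower semicontinuous along this subsequence, which gives the last claim.
\end{proof}

\begin{lemma}[\textbf{The limiting problem}]\label{lem:limit}\leavevmode\\
The set $\cM$ is nonempty and compact in $L^2(\R)$, and its elements are positive everywhere. In a collapse regime, $\cM=\{Q_0\}$ and $e=e_\zeta$.
\end{lemma}

\begin{proof}
Existence and compactness follow from Lemma~\ref{lem:compactness} with $\cF_N=\cF$. At fixed couplings, $\cF=\cE^{\NLS}_{a,b}$ and $\cE^{\NLS}_{a,b}(|f|)\le\cE^{\NLS}_{a,b}(f)$, so that $e=E^{\NLS}_{a,b}$ and $\cM\subset\cM^{\NLS}$. The Euler--Lagrange equation of $\phi\in\cM$ has the form $\phi''=q\phi$ with $q$ continuous. At a zero of $\phi\ge0$ the derivative would vanish too, forcing $\phi\equiv0$. Hence $\phi>0$.

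In a collapse regime, $\cF$ is finite only on the optimizers of~\eqref{eq:GN}, and by~\eqref{eq:collapse}
\[
\cF\bigl(\sqrt t\,Q_0(t\cdot-y)\bigr)=\cQ_s\Bigl(\frac{\zeta}{12}t^2+\Bigl(1-\frac\zeta6\Bigr)t\Bigr)+t^{-s}\int|x+y|^sQ_0(x)^2\di x.
\]
The function $Q_0^2$ is even and strictly decreasing on $[0,\infty)$. Among intervals of a given length, the centered one therefore carries strictly the most mass. By the layer cake formula, the last integral attains its minimum $\cQ_s/s$ only at $y=0$. For $y=0$, the right side is strictly convex in $t$, its derivative vanishes at $t=1$, and its value there is $e_\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NLS}]
Part (i) was just proved. For (ii), use~\eqref{eq:NLS_scaling}. The trial function $Q_0$ gives the upper bound. Lemma~\ref{lem:compactness} with $r_N=0$ gives the lower bound, and shows that every subsequence of the rescaled ground states has a limit point in $\cM=\{Q_0\}$.
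\end{proof}

\section{Comparison with the Hartree energies: proof of Theorem~\ref{thm:Hartree}}\label{sec:Hartree}

We keep the notation of Section~\ref{sec:intro_Hartree}. Split $Y$ into two blocks $Y_1,Y_2$ of $M$ particles. Choose two more disjoint blocks $X_1,X_2$ of $M$ particles among $x_2,\dots,x_{N-2M}$. The empirical measures of the blocks are
\[
\mu_i:=\frac1M\sum_{x\in X_i}\delta_x,\qquad\nu_i:=\frac1M\sum_{y\in Y_i}\delta_y,\qquad i=1,2.
\]
The conditional density of $x_1$ given \emph{all} the other positions is $\sigma:=v^2$, where
\[
v:=\frac{|\Phi(\cdot,x_2,\dots,x_N)|}{\norm{\Phi(\cdot,x_2,\dots,x_N)}_2}.
\]
We set $d:=\sigma-\rho$. Then
\begin{equation}\label{eq:tower}
\E\norm{v'}_2^2\le T\qquad\text{and}\qquad\E[\,d\mid Y]=0.
\end{equation}
For a finite signed measure $m$ on $\R$, let $\norm m_*:=\sup_t|m((-\infty,t])|$. An integration by parts gives
\begin{equation}\label{eq:duality}
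\Bigl|\int f\di m\Bigr|\le\norm{f'}_1\norm m_*\quad\text{for }f\in W^{1,1}(\R).
\end{equation}
The next two lemmas control the two factors on the right.

\begin{lemma}[\textbf{Stability of the conditional density}]\label{lem:stability}\leavevmode\\
We have $\E\norm{d'}_1^2\le CS$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Fix the positions, put $J:=\int u^6$, and consider on real functions $f\in H^1(\R)$ the quadratic form
\[
L(f):=\norm{f'}_2^2-3c\int u^4f^2+2cJ\norm f_2^2.
\]
When $\norm f_2=1$, we integrate $3u^4f^2\le2u^6+f^6$ over $\{f\ne0\}$ and use~\eqref{eq:GN}. By homogeneity, this yields for all $f$
\begin{equation}\label{eq:Keller}
L(f)\ge2c\norm f_2^2\int_{\{f=0\}}u^6\ge0.
\end{equation}
Let $\Delta:=L(u)+L(v)$. We have $L(u)=\norm{u'}_2^2-cJ$, and $\E\int u^4v^2=\E J$ by~\eqref{eq:tower}. Hence $\E\Delta\le2S$, and it suffices to prove that $\norm{d'}_1^2\le C\Delta$.

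Let $t\ge0$ be a median of $v/u$ for the probability measure $J^{-1}u^6\di x$, and let $f:=v-tu$. Each of $f_+$ and $f_-$ vanishes on a set that carries at least half of this measure. By~\eqref{eq:Keller} and $\langle u,v\rangle\ge0$,
\[
L(f)=L(f_+)+L(f_-)\ge cJ\norm f_2^2\ge cJ(1+t^2)\bigl(1-\langle u,v\rangle\bigr).
\]
The Cauchy--Schwarz inequality for the nonnegative form $L$ gives $L(f)\le(1+t^2)\Delta$. Therefore $cJ\norm{v-u}_2^2\le2\Delta$. Since $\norm{v-u}_2^2\le2$, we obtain
\[
\norm{u'}_2^2\norm{v-u}_2^2=(L(u)+cJ)\norm{v-u}_2^2\le4\Delta.
\]
Next, by~\eqref{eq:elementary},
\[
\norm{v'-u'}_2^2\le L(v-u)+3c\norm u_\infty^4\norm{v-u}_2^2\le(2+12c)\Delta.
\]
The claim follows from $d'=2v(v'-u')+2u'(v-u)$.
\end{proof}

\begin{lemma}[\textbf{Random exchange}]\label{lem:swap}\leavevmode\\
Fix $i\in\{1,2\}$. Let $(m_x)_{x\in\R}$ be a measurable family of finite nonnegative measures on $\R$, which may depend on the positions outside $X_i\cup Y_i$. Then, for $p\ge2$ and any particle $\xi$ of $X_i$,
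\[
\E\Bigl\|\int m_x\,(\mu_i-\nu_i)(\di x)\Bigr\|_*^p\le C_pN^{-p/2}\,\E\bigl[m_\xi(\R)^p\bigr].
\]
\end{lemma}

\begin{proof}
Write $X_i=(\xi_1,\dots,\xi_M)$ and $Y_i=(\xi_1',\dots,\xi_M')$. Exchanging $\xi_j$ and $\xi_j'$ changes neither the law of the positions nor the family $(m_x)$. So $\sum_j(m_{\xi_j}-m_{\xi_j'})$ has the same law as $\sum_j\eps_j(m_{\xi_j}-m_{\xi_j'})$, where the $\eps_j$ are independent uniform signs, independent of the positions. By the triangle inequality, it is enough to estimate $\sum_j\eps_jm_{\xi_j}$.

Fix the positions and let $q_j:=m_{\xi_j}(\R)$. We claim that
\begin{equation}\label{eq:signs}
\E_\eps\Bigl\|\sum_j\eps_jm_{\xi_j}\Bigr\|_*^p\le C_p\Bigl(\sum_jq_j^2\Bigr)^{p/2}.
\end{equation}
Each $m_{\xi_j}$ is an average of point masses $q_j\delta_{t_j}$. By Jensen's inequality we may thus assume that $m_{\xi_j}=q_j\delta_{t_j}$ and, after relabeling, that $t_1\le\dots\le t_M$. The norm is then at most $\max_n|\sum_{j\le n}\eps_jq_j|$. The inequalities of Doob and Khintchine state that
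\[
\E_\eps\max_n\Bigl|\sum_{j\le n}\eps_jq_j\Bigr|^p\le C_p\,\E_\eps\Bigl|\sum_{j}\eps_jq_j\Bigr|^p\le C_p'\Bigl(\sum_jq_j^2\Bigr)^{p/2},
\]
which proves~\eqref{eq:signs}. We conclude by using $(\sum_jq_j^2)^{p/2}\le M^{p/2-1}\sum_jq_j^p$, averaging over the positions, and dividing by $M^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hartree}]
\textbf{The two-body term.}
By symmetry and conditioning, $\E\,U_r(x_1-x_2)=\E\,U_r[\sigma,\mu_1]$ and $\E\,U_r[\rho,\rho]=\E\,U_r[\rho,\mu_1]$. Moreover, $\E\,U_r[d,\nu_1]=0$ by~\eqref{eq:tower}. Hence
\[
\E\,U_r(x_1-x_2)-\E\,U_r[\rho,\rho]=\E\,U_r[d,\mu_1-\nu_1].
\]
Now~\eqref{eq:two_body} follows from~\eqref{eq:duality}, the Cauchy--Schwarz inequality, Lemma~\ref{lem:stability}, and Lemma~\ref{lem:swap} with $p=2$ and $m_x=U_r(\cdot-x)$, which has mass one.

\medskip
\noindent\textbf{The three-body identity.}
Let $V$ be a probability density on $\R^2$, to be chosen at the end. Let $w(x):=\int V(t,t+x)\di t$, so that $\int w=1$ and $V[\cdot,\delta_y,\delta_z]$ has mass $w(y-z)$. We assume that
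\begin{equation}\label{eq:V}
\norm V_\infty\le CN^2\qquad\text{and}\qquad\norm w_2\le CN,
\end{equation}
and we put $Z_V:=\E\,V(x_1-x_2,x_1-x_3)$. We have
\begin{gather*}
Z_V=\E\,V[\sigma,\mu_1,\mu_2],\qquad
\E\,V[\rho,\mu_1,\mu_2]=\E\,V[\rho,\sigma,\mu_2],\\
\E\,V[\rho,\rho,\mu_2]=\E\,V[\rho,\rho,\rho].
\end{gather*}
The first equality follows from symmetry and conditioning on $x_2,\dots,x_N$. For the second, exchange a particle of $X_1$ with $x_1$, which affects neither $\rho$ nor $\mu_2$, and condition in the same way. For the third, condition on $Y$. Together they give
\[
Z_V-\E\,V[\rho,\rho,\rho]=\E\,V[d,\mu_1,\mu_2]+\E\,V[\rho,d,\mu_2].
\]
By~\eqref{eq:tower}, $V[d,\nu_1,\nu_2]$ and $V[\rho,d,\nu_2]$ have mean zero. Subtracting them, we arrive at
\begin{multline}\label{eq:identity}
Z_V-\E\,V[\rho,\rho,\rho]\\
=\E\,V[d,\mu_1-\nu_1,\mu_2]+\E\,V[d,\nu_1,\mu_2-\nu_2]+\E\,V[\rho,d,\mu_2-\nu_2].
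\end{multline}

\medskip
\noindent\textbf{The first two terms of~\eqref{eq:identity}.}
For the first, we apply Lemma~\ref{lem:swap} with $i=1$, $p=2$, and $m_x=V[\cdot,\delta_x,\mu_2]$. Its mass is $M^{-1}\sum_{z\in X_2}w(x-z)$, so
\[
\E\bigl[m_\xi(\R)^2\bigr]\le\E\bigl[w(x_1-x_2)w(x_1-x_3)\bigr]+\frac1M\E\bigl[w(x_1-x_2)^2\bigr].
\]
Let $1<q<2$. H\"older's inequality and the embedding $H^1(\R^2)\subset L^{2q/(q-1)}(\R^2)$, applied to $\Phi$ in the variables $(x_2,x_3)$, bound the first expectation by $C_q\norm w_q^2(1+T)$. By interpolation and~\eqref{eq:V}, $\norm w_q^2\le\norm w_2^{4(1-1/q)}\le CN^\kappa$ for $q$ close to $1$. The second expectation is at most $\norm w_2^2\,\E\norm\sigma_\infty\le\norm w_2^2\sqrt T$, by~\eqref{eq:elementary} and~\eqref{eq:tower}. As for the two-body term, we conclude that
\[
\bigl|\E\,V[d,\mu_1-\nu_1,\mu_2]\bigr|\le C_\kappa\sqrt{S\,\cR_V},\qquad
\cR_V:=N^{\kappa-1}(1+T)+\frac{\norm w_2^2}{N^2}\sqrt T.
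\]
The second term obeys the same bound, with $i=2$ and $m_x=V[\cdot,\nu_1,\delta_x]$.

\medskip
\noindent\textbf{The last term of~\eqref{eq:identity}.}
It is the expectation of $\int g\di(\mu_2-\nu_2)$, where
\[
g(t):=\iint V(y,z)\,\rho(t+z)\,d(t+z-y)\di y\di z.
\]
We have $\norm{g'}_1\le\norm{\rho'}_1\norm d_\infty+\norm\rho_\infty\norm{d'}_1\le2\norm{u'}_2\norm{d'}_1$. By~\eqref{eq:duality}, \eqref{eq:TS}, and Lemma~\ref{lem:stability}, the event $\{\norm{\mu_2-\nu_2}_*^2\le N^{\kappa-1}\}$ contributes at most $C\sqrt{N^{\kappa-1}TS}$. Lemma~\ref{lem:swap} with $m_x=\delta_x$ and $p=8/\kappa$, together with Markov's inequality, shows that the complementary event has probability at most $C_\kappa N^{-4}$. On that event we use $|V[\rho,d,\mu_2-\nu_2]|\le4\norm V_\infty\le CN^2$.

Since $V[\rho,\rho,\rho]\le\int\rho^3$, we have proved that
\begin{equation}\label{eq:ZV}
Z_V-\E\int\rho^3\le C_\kappa\sqrt{S\,\cR_V}+C_\kappa N^{-2}\le\theta S+C_\kappa'\theta^{-1}\cR_V.
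\end{equation}

\medskip
\noindent\textbf{Choice of $V$.}
If~\eqref{eq:moment} holds, we take $V=W_R$. For every $\tau>0$,
\[
w(x)\le2\tau\norm V_\infty+\tau^{-1}\int|t|\,V(t,t+x)\di t.
\]
Optimizing in $\tau$, squaring, and integrating, we find
\[
\norm w_2^2\le8\norm V_\infty\iint|t|\,V(t,y)\di t\di y\le\frac CR\le CN.
\]
Thus~\eqref{eq:V} holds and $\cR_V\le CN^{\kappa-1}(1+T)$, as required.

In general, we take $V(y,z):=h^{-1}\int_0^hW_R(y+t,z)\di t$ with $h:=R/N$. Then $\norm w_2^2\le\norm w_\infty\le h^{-1}$, so~\eqref{eq:V} holds and $\cR_V\le\cR$. Moving the translation onto the variable $x_2$ of $|\Phi|^2$, we get
\[
|Z_{W_R}-Z_V|\le h\norm{W_R}_\infty\bigl\|\partial_2|\Phi|^2\bigr\|_1\le2\norm W_\infty\frac{\sqrt T}{NR}.
\]
With~\eqref{eq:ZV}, this proves~\eqref{eq:three_body}.
\end{proof}

\begin{remark*}
The trivial bound $\E\norm{d'}_1^2\le16T$ in place of Lemma~\ref{lem:stability} would give a relative error of about $N^{-1/2}$. The collapse requires a relative error $o(\ell_N^{s+2})$, and at $s=1/3$ the energy statement of~\cite[Theorem~1.6(ii)]{NguRic-24} allows $\ell_N^{s+2}$ to be almost as small as $N^{-7/10}$. This is the reason for Lemma~\ref{lem:stability}.
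\end{remark*}

\section{Condensation and collapse of the many-body ground states}\label{sec:many_body}

We prove Theorems~\ref{thm:critical} and~\ref{thm:noncritical} together, in the notation of Section~\ref{sec:NLS}. Let
\[
r:=N^{-\alpha}/\ell_N\qquad\text{and}\qquad R:=N^{-\beta}/\ell_N.
\]
In all cases $\eta<\min\{\alpha,\beta\}$ and $\beta<1$. Hence $r,R\to0$, and $R\ge N^{-1}$ for large $N$. For $\Phi=\ell_N^{N/2}\Psi(\ell_N\cdot)$, a change of variables shows that $\langle\Psi,H^N_{a_N,b_N}\Psi\rangle/(N\ell_N^s)$ equals
\[
\cE_N(\Phi):=B_NT+\Lambda_N\bigl(T-c\,\E\,W_R(x_1-x_2,x_1-x_3)\bigr)+\frac{A_N}2\E\,U_r(x_1-x_2)+\E|x_1|^s.
\]
Its infimum $e_N:=\ell_N^{-s}E^{{\rm Q},N}_{a_N,b_N}$ is finite, since $W$ is bounded and $\E\,U_r(x_1-x_2)\le\sqrt T$.

\subsection{Convergence of the energy}
By Theorem~\ref{thm:NLS} and Lemma~\ref{lem:limit}, both~\eqref{eq:energy_fixed} and~\eqref{eq:energy_collapse} amount to $e_N\to e$.

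\medskip
\noindent\textbf{Upper bound.}
For $\phi\in\cM$,
\[
\cE_N(\phi^{\otimes N})=\cF^{\,r}_{A_N,B_N,\Lambda_N}(\phi)+c\Lambda_N\Bigl(\int\phi^6-W_R[\phi^2,\phi^2,\phi^2]\Bigr).
\]
The first term tends to $e$ by~\eqref{eq:U_delta}; recall that $D(\phi)=0$ when $\Lambda=\infty$. The second tends to $0$ by~\eqref{eq:W_delta}. At fixed couplings this is dominated convergence, and in a collapse regime~\eqref{eq:moment} gives the bound $C\Lambda_NR\le CN^{(s+3)\eta-\beta}$. Hence $\limsup e_N\le e$.

\medskip
\noindent\textbf{Size of the remainder.}
Let $\Phi_N$ be any normalized states with $\cE_N(\Phi_N)\le e_N+o(1)$, for instance the rescaled ground states. Let $\psi,u,\rho,T,S$ be associated with $\Phi_N$ as in Section~\ref{sec:intro_Hartree}. Let $\cR$ be given by~\eqref{eq:remainder}, without its second term in the collapse regimes. We claim that, for $\kappa$ small enough, there are numbers $0<\delta_N\to0$ such that
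\begin{equation}\label{eq:small}
\Lambda_N\cR\le\delta_N(1+B_NT).
\end{equation}
\begin{itemize}[leftmargin=1.5em]
\item In the non-critical regimes, $\Lambda_N\cR\le CN^{\kappa+\beta-1}(1+T)$. Indeed, $\Lambda_N\le1$ and $NR=N^{1-\beta}$ at fixed couplings, while $\Lambda_N\le CN^{(s+2)\eta}\le CN^\beta$ during the collapse. This suffices because $B>0$ and $\beta<1$.
\item In the critical regimes, $A_N\ge0$ for large $N$, so $\cE_N(\Phi_N)\le C$ gives
\begin{equation}\label{eq:apriori}
T\le C+c\norm{W_R}_\infty\le CR^{-2}.
\end{equation}
Therefore $\Lambda_N\cR\le CN^{\kappa-1}\ell_N^{-s-2}R^{-2}\le CN^{\kappa-1+2\beta+s\eta}$. This suffices because $2\beta+s\eta<1$.
\end{itemize}

\medskip
\noindent\textbf{Lower bound.}
We apply Theorem~\ref{thm:Hartree} with $\theta=\sqrt{\delta_N}$. Using~\eqref{eq:small}, $\sqrt S\le1+S$, and $\Lambda>0$, we find numbers $\eps_N\to0$ such that
\[
\cE_N(\Phi_N)\ge(1-\eps_N)(B_NT+\Lambda_NS)+\frac{A_N}2\E\,U_r[\rho,\rho]+\E\int|x|^s\rho-\eps_N.
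\]
Let $G:=\norm{\partial_1\psi}_2^2-\norm{u'}_2^2\ge0$. Then $T=\E[\norm{u'}_2^2+G]$ and $S=\E[D(u)+G]$. For large $N$ we also have $B_N+\Lambda_N=\ell_N^{-s-2}\ge1$, and hence
\begin{equation}\label{eq:lower}
e+o(1)\ge\cE_N(\Phi_N)\ge\E\,\cF_N(u)+\tfrac12\E\,G-\eps_N,
\end{equation}
where $\cF_N:=\cF^{\,r}_{A_N,(1-\eps_N)B_N,(1-\eps_N)\Lambda_N}$.

In the non-critical regimes, let $\Omega_N$ be the sure event. In the critical ones, let $\Omega_N:=\{\norm{u'}_2^2\le(rR)^{-1}\}$. In that case $r/R=N^{\beta-\alpha}\to0$, so that $r\norm{u'}_2\le\sqrt{r/R}\to0$ on $\Omega_N$, while Markov's inequality and~\eqref{eq:apriori} give
\[
\Prob(\Omega_N^c)\le rRT\le Cr/R\to0.
\]
In every regime, Lemma~\ref{lem:compactness} thus applies to any sequence of outcomes in $\Omega_N$ along which $\cF_N(u)$ is bounded above. It shows that $\cF_N(u)\ge e-o(1)$ uniformly on $\Omega_N$. Since $\cF_N\ge-C$ everywhere, the negative part of $\cF_N(u)-e$ tends to $0$ in expectation. Now~\eqref{eq:lower} gives $e_N\to e$, and also
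\begin{equation}\label{eq:L1}
\E\bigl[\,|\cF_N(u)-e|+G\,\bigr]\to0.
\end{equation}

\subsection{Convergence of the states}
By~\eqref{eq:L1} and Markov's inequality, we can shrink $\Omega_N$ so that $\Prob(\Omega_N)\to1$ still holds and $|\cF_N(u)-e|+G\to0$ uniformly on $\Omega_N$. Let $p_j$ be the projection $\proj u$ acting on the $j$-th variable. We claim that
\begin{equation}\label{eq:claim}
\dist_{L^2}(u,\cM)+\norm{(1-p_1)\psi}_2\to0\quad\text{uniformly on }\Omega_N.
\end{equation}

It is enough to show that any sequence of outcomes in $\Omega_N$, with $N\to\infty$, has a subsequence along which the left side tends to $0$. By Lemma~\ref{lem:compactness}, we may assume that $u\to\phi\in\cM$ in $L^2\cap L^\infty$. Fix $K>0$. As $\phi$ is positive and continuous, there is $m>0$ such that $u\ge m$ on $[-K,K]$ for large $N$. On this interval, the vectors $\omega(x):=\psi(x,\cdot)/u(x)$ have norm one in $L^2(\R^{N-2M-1})$, and hence
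\[
\norm{\partial_1\psi(x,\cdot)}_2^2-u'(x)^2=u(x)^2\norm{\omega'(x)}_2^2.
\]
The left side is nonnegative on $\R$ and has integral $G$. Therefore $\norm{\omega(x)-\omega(0)}_2^2\le KG/m^2\to0$ for $|x|\le K$, and
\[
\limsup\norm{(1-p_1)\psi}_2^2\le\limsup\norm{\psi-u\otimes\omega(0)}_2^2\le4\int_{|x|>K}\phi^2.
\]
Letting $K\to\infty$ proves~\eqref{eq:claim}.

For a density matrix $\gamma$ and a unit vector $f$, we have $\tr\bigl|\gamma-\proj f\bigr|\le2\sqrt{1-\langle f,\gamma f\rangle}$. This is an equality when $\gamma$ has rank one, and the general case follows by convexity. Since $1-p_1\cdots p_k\le\sum_{j\le k}(1-p_j)$ and $\psi$ is symmetric, we get
\begin{equation}\label{eq:trace}
\tr\Bigl|\gamma^{(k)}_\psi-\proj{u^{\otimes k}}\Bigr|\le2\sqrt k\,\norm{(1-p_1)\psi}_2.
\end{equation}
Let $\hat u$ be the first element of a fixed dense sequence in $\cM$ for which $\norm{u-\hat u}_2\le\dist_{L^2}(u,\cM)+1/N$, and let $P_N$ be the law of $\hat u$. By~\eqref{eq:conditional}, $\gamma^{(k)}_{\Phi_N}=\E\,\gamma^{(k)}_\psi$ for $k\le N-2M$. So~\eqref{eq:claim}, \eqref{eq:trace}, and $\Prob(\Omega_N)\to1$ give, for every $k$,
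\[
\tr\Bigl|\gamma^{(k)}_{\Phi_N}-\int_{\cM}\proj{\phi^{\otimes k}}\di P_N(\phi)\Bigr|\le\E\,\tr\Bigl|\gamma^{(k)}_\psi-\proj{\hat u^{\otimes k}}\Bigr|\to0.
\]
As $\cM$ is compact, a subsequence of $(P_N)$ converges weakly to a probability measure $\mu$ on $\cM$. The map $\phi\mapsto\proj{\phi^{\otimes k}}$ is continuous from this compact set to the trace class, so the integrals converge in trace norm. At fixed couplings, this is~\eqref{eq:states_fixed}.

If $\cM$ is a single point, no subsequence is needed. This is the case when the NLS ground state is unique up to a phase. It is also the case in the collapse regimes, where $\cM=\{Q_0\}$ and we obtain~\eqref{eq:states_collapse}. Theorems~\ref{thm:critical} and~\ref{thm:noncritical} are proved.\qed

\begin{thebibliography}{99}

\bibitem{And-95} M.~H. Anderson, J.~R. Ensher, M.~R. Matthews, C.~E. Wieman, and E.~A. Cornell, \emph{Observation of Bose--Einstein condensation in a dilute atomic vapor}, Science \textbf{269} (1995), 198--201.

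\bibitem{BraHar-17} F.~G.~S.~L. Brand\~ao and A.~W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Comm. Math. Phys. \textbf{353} (2017), 469--506.

\bibitem{CarFraLie-14} E.~A. Carlen, R.~L. Frank, and E.~H. Lieb, \emph{Stability estimates for the lowest eigenvalue of a Schr\"odinger operator}, Geom. Funct. Anal. \textbf{24} (2014), 63--84.

\bibitem{DolEstLapLos-14} J.~Dolbeault, M.~J. Esteban, A.~Laptev, and M.~Loss, \emph{One-dimensional Gagliardo--Nirenberg--Sobolev inequalities: remarks on duality and flows}, J. Lond. Math. Soc. \textbf{90} (2014), 525--550.

\bibitem{Don-01} E.~A. Donley, N.~R. Claussen, S.~L. Cornish, J.~L. Roberts, E.~A. Cornell, and C.~E. Wieman, \emph{Dynamics of collapsing and exploding Bose--Einstein condensates}, Nature \textbf{412} (2001), 295--299.

\bibitem{Hof-77} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A \textbf{16} (1977), 1782--1785.

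\bibitem{JunVis-24} L.~Junge and F.~L.~A. Visconti, \emph{Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii regime}, arXiv:2410.23150.

\bibitem{Keller-61} J.~B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. \textbf{2} (1961), 262--266.

\bibitem{Kiessling-12} M.~K.-H. Kiessling, \emph{The Hartree limit of Born's ensemble for the ground state of a bosonic atom or ion}, J. Math. Phys. \textbf{53} (2012), 095223.

\bibitem{Levy-69} J.-M. L\'evy-Leblond, \emph{Nonsaturation of gravitational forces}, J. Math. Phys. \textbf{10} (1969), 806--812.

\bibitem{Lewin-15} M.~Lewin, \emph{Mean-field limit of Bose systems: rigorous results}, Proceedings of the International Congress of Mathematical Physics (Santiago de Chile, 2015), arXiv:1510.04407.

\bibitem{LewNamRou-16} M.~Lewin, P.~T. Nam, and N.~Rougerie, \emph{The mean-field approximation and the non-linear Schr\"odinger functional for trapped Bose gases}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6131--6157.

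\bibitem{LewNamRou-17} M.~Lewin, P.~T. Nam, and N.~Rougerie, \emph{A note on 2D focusing many-boson systems}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2441--2454.

\bibitem{LieYau-87} E.~H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. \textbf{112} (1987), 147--174.

\bibitem{NamRou-20} P.~T. Nam and N.~Rougerie, \emph{Improved stability for 2D attractive Bose gases}, J. Math. Phys. \textbf{61} (2020), 021901.

\bibitem{Nguyen-26} D.-T. Nguyen, \emph{Homogeneous attractive Bose--Einstein condensates with repulsive three-body interactions: the one-dimensional case}, arXiv:2608.29874.

\bibitem{NguRic-24} D.-T. Nguyen and J.~Ricaud, \emph{On one-dimensional Bose gases with two-body and (critical) attractive three-body interactions}, SIAM J. Math. Anal. \textbf{56} (2024); arXiv:2210.04515. Theorem numbers refer to the arXiv version.

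\bibitem{Nagy-41} B.~Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) \textbf{10} (1941), 64--74.

\bibitem{TriVis-26} A.~Triay and F.~L.~A. Visconti, \emph{Stability of attractive 3D Bose gases with repulsive three-body interactions}, arXiv:2610.37565.

\bibitem{VapChe-71} V.~N. Vapnik and A.~Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.

\end{thebibliography}

\end{document}
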